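\documentclass[11pt]{amsart}

\usepackage{amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\aeq}{\equiv_{\forall\exists}}

\begin{document}
\title[Uncountable categoricity up to isomorphism]{Uncountable categoricity up to isomorphism:\\ a characterization of\\ asymptotically hilbertian Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Banach spaces are uncountably categorical when linear isomorphism takes the place of isometry. Call two spaces $\forall\exists$-equivalent if each is isomorphic to a reflecting subspace of an ultrapower of the other. If $X$ is asymptotically hilbertian, its class has one member of each uncountable density, up to isomorphism. Otherwise it has at least $|\alpha+1|$ members of density $\aleph_\alpha$. This gives isomorphic versions of Morley's theorem and of Henson's conjecture for all Banach spaces. The same dichotomy holds for isomorphism of ultrapowers whenever $X$ contains uniformly complemented $\ell_p^n$'s for some $p\in\{1,2,\infty\}$. The main step is the construction, for every separable space of trivial type, of equivalent spaces of any uncountable density in which each nonseparable subspace contains $\ell_1(\omega_1)$. We also show that both statements fail if the members of an isometric elementary class are compared up to isomorphism.
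\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the nonseparable Banach spaces that are determined, up to linear isomorphism, by their local structure and their density character. The question comes from model theory. The main statements and their proofs use ultrapowers \cite{H} and little else from logic.

We first recall the isometric theory. Two spaces are \emph{elementarily equivalent} when they have isometric ultrapowers, and $X$ is \emph{$\kappa$-categorical} when all spaces of density $\kappa$ elementarily equivalent to it are isometric. Henson conjectured that categoricity in one uncountable cardinal implies categoricity in all of them, as in Morley's theorem, and that it forces the space to be governed by a Hilbert space. The first part was proved by Ben Yaacov \cite{BY} and by Shelah and Usvyatsov \cite{SU1}. For the second part, Shelah and Usvyatsov \cite{SU2} showed that each nonseparable member of such a class is prime over an orthonormal family; see also \cite{Ha1}. Henson and Raynaud \cite{HR} found examples that are not isomorphic to Hilbert space. All of their examples are asymptotically hilbertian, in a strong isometric sense.

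Being asymptotically hilbertian is an isomorphic property. Following Pisier \cite[Chapter 14]{P3}, $X$ is \emph{asymptotically hilbertian} if there is a constant $C$ such that, for each $n$, some subspace of finite codimension in $X$ has all its $n$-dimensional subspaces $C$-isomorphic to $\ell_2^n$. The class contains all weak Hilbert spaces, and thus spaces with no copy of $\ell_2$. It is natural to ask whether this property is what categoricity amounts to in the isomorphic theory. The arguments of \cite{BY,SU1,SU2} do not apply there, because an isomorphism does not preserve types. Even for categoricity up to almost isometry, only partial results toward Morley's theorem seem to be available \cite{Ha2}.

We answer the question positively. We consider two isomorphic substitutes for elementary equivalence. One is the existence of isomorphic ultrapowers, studied by Heinrich and Henson \cite{HH}. The other, which is weaker, is an isomorphic form of agreement on $\forall\exists$-sentences (Definition \ref{def:ae}). For the second relation our result has no hypothesis:
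\begin{quote}
\emph{a Banach space is categorical in some uncountable cardinal if and only if it is categorical in all of them, if and only if it is asymptotically hilbertian.}
\end{quote}
When categoricity fails, there is a different isomorphism type of density $\kappa$ for each infinite cardinal $\lambda\le\kappa$. For the first relation we prove the same result for spaces that contain uniformly complemented $\ell_p^n$'s for some $p\in\{1,2,\infty\}$, in particular for all spaces of nontrivial type. For that relation we do not settle the remaining spaces, of which the first examples were built by Pisier \cite{P2}.

The implication from asymptotically hilbertian to categorical is short, and is close to arguments in \cite[p.~150]{CS} and \cite[Section 2]{JLS}. For the converse one needs members of the class that are large but contain very little. If the space has complemented $\ell_p^n$'s, these are obtained by adding a direct summand. In general there may be no classical space available as a summand, and the main work is a construction that needs only the finite representability of $\ell_1$ (Theorem \ref{thm:l1}). Its conclusion is reminiscent of the Schur spaces of Bourgain and Delbaen \cite{BD} and of Bourgain and Pisier \cite{BP}, but it applies to every space of trivial type, and the method is different. We combine two classical devices, Henkin witnesses and Ehrenfeucht--Mostowski indiscernibles, with a random averaging that replaces Ramsey's theorem.

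Section \ref{sec:general} contains the definitions, the main theorem and two general lemmas. Asymptotically hilbertian spaces are treated in Section \ref{sec:asH}. The converse is proved in Section \ref{sec:lp} for spaces with complemented $\ell_p^n$'s, and in Section \ref{sec:l1} for spaces of trivial type. Section \ref{sec:isometric} shows that it is necessary to make the class isomorphically invariant: both parts of Henson's conjecture fail if one keeps the isometric elementary class and compares its members up to isomorphism, or up to $(1+\varepsilon)$-isomorphism for a fixed $\varepsilon$.

All spaces are real. An \emph{embedding} is a linear isomorphism onto a closed subspace, and $\cong$ denotes linear isomorphism. A space is \emph{hilbertian} if it is isomorphic to a Hilbert space. We write $D\colon X\to X_\U$ for the diagonal map, and usually identify $X$ with its image. An ultraproduct of ultrapowers of $X$ is again an ultrapower of $X$, with the same diagonal.

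\section{A general pattern}\label{sec:general}

Write $X\sim Y$ if some ultrapower of $X$ is isomorphic to some ultrapower of $Y$. We use the Keisler--Shelah theorem in the following form (\cite{Sh}, \cite[Section 10]{HI}).

\begin{fact}\label{fact:KS}
For every cardinal $\mu$ there is an ultrafilter $\U$ such that any two elementarily equivalent Banach space structures of cardinality at most $\mu$ have isometrically isomorphic $\U$-powers.
\end{fact}

It follows that $\sim$ is an equivalence relation, and that it can be witnessed by the same ultrafilter on both sides. Hence $A\sim B$ implies $E\oplus A\sim E\oplus B$.

\begin{definition}\label{def:ae}
An embedding $a\colon Y\to W$ is \emph{reflecting} if there is an embedding $b\colon W\to Y_\U$ into an ultrapower of $Y$ such that $ba=D$. Two spaces are \emph{$\forall\exists$-equivalent}, written $X\aeq Y$, if each has a reflecting embedding into an ultrapower of the other.
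\end{definition}

The usual ultrafilter and perturbation arguments give a local description. A subspace $Y\subset W$ is reflecting exactly when there is a constant $C$ such that every finite dimensional $E\subset W$ has a $C$-embedding into $Y$ that is the identity on $E\cap Y$. For example, $Y$ is reflecting in $Y^{**}$, by local reflexivity. The local description shows that composites and ultrapowers of reflecting embeddings are reflecting, so $\aeq$ is an equivalence relation. Clearly $X\sim Y$ implies $X\aeq Y$. With isometries in place of embeddings, Definition \ref{def:ae} is the familiar sandwich criterion for two structures to satisfy the same $\forall\exists$-sentences.

The relation $\aeq$ is much finer than mutual finite representability, since it preserves local complementation. For instance, neither $\ell_1$ nor $c_0$ is $\forall\exists$-equivalent to its direct sum with $\ell_2$. By the L\"owenheim--Skolem theorem every infinite dimensional space is elementarily equivalent to spaces of all infinite densities, so we lose nothing by starting from a separable one.

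\begin{theorem}\label{thm:main}
Let $X$ be a separable infinite dimensional Banach space and let $\kappa$ be an uncountable cardinal.
\begin{itemize}
\item[\it i)] If $X$ is asymptotically hilbertian, then every $Y\aeq X$ of density $\kappa$ is isomorphic to $X\oplus\ell_2(\kappa)$.
\item[\it ii)] If $X$ is not asymptotically hilbertian, there are pairwise non-isomorphic spaces $Y_\lambda\aeq X$ of density $\kappa$, one for each infinite cardinal $\lambda\le\kappa$.
\item[\it iii)] If in addition $X$ contains uniformly complemented $\ell_p^n$'s for some $p\in\{1,2,\infty\}$, the spaces in (ii) can be chosen with $Y_\lambda\sim X$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
For a separable infinite dimensional Banach space $X$ the following are equivalent:
\begin{itemize}
\item[\it a)] $X$ is asymptotically hilbertian;
\item[\it b)] for some uncountable $\kappa$, all $Y\aeq X$ of density $\kappa$ are isomorphic;
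\item[\it c)] for every uncountable $\kappa$, all $Y\aeq X$ of density $\kappa$ are isomorphic.
\end{itemize}
If $X$ contains uniformly complemented $\ell_p^n$'s for some $p\in\{1,2,\infty\}$, then $\aeq$ may be replaced by $\sim$ in (b) and (c).
\end{corollary}

\begin{remark}\label{rem:lp}
A space of nontrivial type is $K$-convex \cite{P1}, and so contains uniformly complemented $\ell_2^n$'s \cite{FT}. If $X$ has trivial cotype, it contains uniformly complemented $\ell_\infty^n$'s. If $X^*$ has trivial cotype, $X$ contains uniformly complemented $\ell_1^n$'s. According to the recent preprint \cite{OAI}, a space with the approximation property is $K$-convex if it and its dual have finite cotype. By that result, which is not used in our proofs, the last assertion of Corollary \ref{cor:main} covers every space with the approximation property.
\end{remark}

To prove (ii) and (iii) we start from a member of the class that has density $\lambda$ and is as rich as possible. We then enlarge it to density $\kappa$ while adding as little as possible. The next lemma supplies the rich spaces. The one after it recognizes admissible enlargements.

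\begin{lemma}\label{lem:rich}
Let $X$ be separable and not asymptotically hilbertian. For each infinite cardinal $\lambda$ there is a space $M_\lambda$ of density $\lambda$, elementarily equivalent to $X$, such that:
\begin{itemize}
\item[\it a)] $M_\lambda$ contains $\ell_2(\lambda)$;
\item[\it b)] if $\aleph_0\le\mu<\lambda$, then $M_\lambda$ does not embed into $E\oplus H$ for any $E$ of density $\mu$ and any Hilbert space $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\U$ be an ultrafilter on the finite subsets $s$ of $\lambda$ that contains $\{s:\alpha\in s\}$ for each $\alpha<\lambda$. By Dvoretzky's theorem $X_\U$ contains $\ell_2(\lambda)$.

Fix $m\in\N$. There is $n$ such that every subspace of finite codimension in $X$ contains an $n$-dimensional subspace at distance more than $m$ from $\ell_2^n$. By Mazur's construction we obtain such subspaces $F_1,F_2,\dots$ with $\|y\|\le2\|y+z\|$ for $y\in F_k$, $z\in F_l$, $k<l$. After passing to a subsequence, there are isomorphisms $j_k$ from $F=F_1$ onto $F_k$ with $\|x\|\le\|j_kx\|\le2\|x\|$. For $\alpha\in s$ let $k(s,\alpha)$ be the position of $\alpha$ in $s$, and put $J_\alpha x=[j_{k(s,\alpha)}x]_\U$. Then
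\[
\tfrac12\|x\|\le\|(J_\alpha-J_\beta)x\|\le4\|x\|\qquad(x\in F,\ \alpha<\beta<\lambda).
\]
Let $M_\lambda$ be an elementary subspace of $X_\U$ of density $\lambda$ that contains $\ell_2(\lambda)$ and the ranges of all the $J_\alpha$, for all $m$.

Suppose that $T\colon M_\lambda\to E$ and $V\colon M_\lambda\to H$ satisfy $\|y\|\le\|Ty\|+\|Vy\|\le C\|y\|$. The space of operators from $F$ to $E$ has density $\mu<\lambda$, so $\|T(J_\alpha-J_\beta)\|\le\frac14$ for some $\alpha<\beta$. Hence $\frac14\|x\|\le\|V(J_\alpha-J_\beta)x\|\le4C\|x\|$ on $F$, and $m<16C$. This cannot hold for all $m$.
\end{proof}

\begin{lemma}\label{lem:retraction}
Let $X\subset Y\subset W$, where $W$ is an ultrapower of $X$ and $Y$ is a closed subspace. Suppose that a linear contraction $r\colon W\to Y_\V$ restricts to $D$ on $Y$. Then $Y\aeq X$.
\end{lemma}

\begin{proof}
The inclusion $X\subset Y$ is reflecting by definition. We must show that $Y\subset W$ is reflecting too.

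Write $W_\V=X_\W$, and note that $Y_\V\subset W_\V$. The operator $\rho=D-r\colon W\to X_\W$ vanishes on $Y$. Let $Y^\sharp=((Y_\V)_\W)_\W$, which is an ultrapower of $Y$ containing $Y_\V$ diagonally. For $z=[z_i]_\W\in X_\W$ put
\[
\Delta z=\big[[z_i-z_j]_{j,\W}\big]_{i,\W}\in Y^\sharp .
\]
Then $\dist(z,X)\le\|\Delta z\|\le2\|z\|$. For $y\in Y_\V$ we have
\[
\Big\|y+\frac{z_{i_1}-z_{i_{n+1}}}{n}\Big\|\le\frac1n\sum_{k=1}^n\|y+z_{i_k}-z_{i_{k+1}}\|.
\]
Taking the iterated limit along $\W$, and then letting $n\to\infty$, gives $\|y\|\le\|y+\Delta z\|$.

Put $b=r+\Delta\rho\colon W\to Y^\sharp$. This operator is bounded and equals $D$ on $Y$. By the last inequality, $\|rw\|\le\|bw\|$ and therefore $\|\Delta\rho w\|\le2\|bw\|$. Since $r$ is a contraction fixing $X$, we have $\|w\|\le2\dist(w,X)+\|rw\|$. Consequently
\[
\|w\|\le2\dist(\rho w,X)+3\|rw\|\le7\|bw\| ,
\]
and $b$ is an embedding.
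\end{proof}

\section{Asymptotically hilbertian spaces}\label{sec:asH}

The property of being asymptotically hilbertian passes to subspaces and to direct sums with a Hilbert space. We also need the following; see \cite[pp.~220--222]{P3} and \cite[Proposition 2.4]{JLS}.

\begin{fact}\label{fact:asH}
An asymptotically hilbertian space $X$ is reflexive. For every ultrafilter $\U$, the kernel $H$ of the weak limit projection from $X_\U$ onto $X$ is hilbertian. Thus $X_\U=X\oplus H$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Throughout, the spaces $H_i$ are hilbertian. There are embeddings $a\colon X\to Y_\U$ and $b\colon Y_\U\to X_\V=X\oplus H_0$ with $ba=D$. The range of $b$ is a closed subspace of $X\oplus H_0$ containing $X$, so it equals $X\oplus H_1$ for some $H_1\subset H_0$. Hence $Y$ embeds into $X\oplus H_1$ and is asymptotically hilbertian. Fact \ref{fact:asH}, applied to $Y$, gives
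\begin{equation}\label{eq:stable}
Y\oplus H_2\cong Y_\U\cong X\oplus H_1 .
\end{equation}

View $Y$ as a subspace of $X\oplus H_1$. The space $H_3=Y\cap H_1$ is complemented in $H_1$, hence in $Y$; write $Y=Y_0\oplus H_3$. The projection onto $X$ is injective on $Y_0$. Since $Y_0$ is reflexive, the adjoint of this map has dense range in $Y_0^*$. Since $X^*$ is separable, so is $Y_0$. Therefore $H_3\cong\ell_2(\kappa)$.

Now (\ref{eq:stable}) yields an isomorphism from $Y_0\oplus\ell_2(I)$ onto $X\oplus\ell_2(J)$, for some infinite sets $I,J$. Alternately closing under this map and its inverse, we find countably infinite $I_0\subset I$ and $J_0\subset J$ such that $Y_0\oplus\ell_2(I_0)$ is mapped onto $X\oplus\ell_2(J_0)$. So
\[
Y\cong Y_0\oplus\ell_2\oplus\ell_2(\kappa)\cong X\oplus\ell_2\oplus\ell_2(\kappa)\cong X\oplus\ell_2(\kappa). \qedhere
\]
\end{proof}

\begin{examples}
The theorem applies to the Nakano sums and $2$-direct sums of \cite{HR}, with any equivalent norm. It also applies to the $2$-convexified Tsirelson space $T^{(2)}$, which contains no copy of $\ell_2$ \cite{CS}. Here the restriction to uncountable densities matters: $T^{(2)}\sim T^{(2)}\oplus\ell_2$, but these two spaces are not isomorphic.
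\end{examples}

\section{First case: spaces with complemented $\ell_p^n$'s}\label{sec:lp}

Put $S_p=\ell_p(\kappa)$ for $p=1,2$, and $S_\infty=c_0(\kappa)$.

\begin{lemma}\label{lem:absorb}
If $X$ contains uniformly complemented $\ell_p^n$'s, where $p\in\{1,2,\infty\}$, then $X\sim X\oplus S_p$.
\end{lemma}

\begin{proof}
Let $\V$ be a free ultrafilter on $\N$ and $L=(\ell_p^n)_\V$. Then $X_\V\cong X'\oplus L$ for some $X'$. We claim that $L\sim L\oplus_pS_p$. For $p=2$ both are infinite dimensional Hilbert spaces. For $p=1$ both are $L_1$-spaces with infinitely many atoms, and any two such spaces are elementarily equivalent \cite{He}. For $p=\infty$ both are infinite dimensional $M$-spaces, and any such space has an ultrapower isomorphic to one of $c_0$ \cite{ACCGM}. It follows that $X\sim X'\oplus L\sim X'\oplus L\oplus S_p\sim X\oplus S_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
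Take $M_\lambda$ from Lemma \ref{lem:rich} and put $Y_\lambda=M_\lambda\oplus S_p$. This space has density $\kappa$, and $Y_\lambda\sim X\oplus S_p\sim X$. Let $\mu<\lambda$. If $p=2$, Lemma \ref{lem:rich}(b) says that $Y_\lambda$ does not embed into $Y_\mu$.

If $p=1$ or $p=\infty$, we show that $Y_\mu$ does not contain $\ell_2(\lambda)$. The points of $M_\mu$ are separated by $\mu$ functionals. Hence every operator from $\ell_2(\lambda)$ to $M_\mu$ has an infinite dimensional kernel. An embedding of $\ell_2(\lambda)$ into $Y_\mu$ would thus produce a copy of $\ell_2$ in $\ell_1(\kappa)$ or $c_0(\kappa)$, which is impossible.
\end{proof}

By Remark \ref{rem:lp}, this also proves Theorem \ref{thm:main}(ii) when $X$ has nontrivial type.

\section{Second case: spaces of trivial type}\label{sec:l1}

A space has trivial type exactly when $\ell_1$ is finitely representable in it. The copies of $\ell_1^n$ need not be well complemented, so in general we cannot add $\ell_1(\kappa)$ as a summand. We shall build instead a locally complemented hull of $\ell_1(\kappa)$ in which all the added vectors behave like those of $\ell_1(\kappa)$.

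\begin{theorem}\label{thm:l1}
Let $X$ be a Banach space of density $\lambda$ in which $\ell_1$ is finitely representable, and let $\kappa>\lambda$. There are an ultrapower $W$ of $X$ and a closed subspace $Y$ of density $\kappa$, with $X\subset Y\subset W$, such that:
\begin{itemize}
\item[\it a)] some linear contraction from $W$ into an ultrapower of $Y$ restricts to $D$ on $Y$;
\item[\it b)] every closed subspace of $Y$ of density greater than $\lambda$ contains an isomorphic copy of $\ell_1(\lambda^+)$.
\end{itemize}
In particular $Y\aeq X$, and every reflexive subspace of $Y$ has density at most $\lambda$.
\end{theorem}

The idea is to impose on the generators of $Y$ as many upper bounds as are compatible with the presence of $\ell_1$. Averaging preserves upper bounds, and it preserves $\ell_1$. By maximality, it then cannot decrease any norm.

\begin{proof}
1) \emph{Terms and realizations.}
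Fix a dense $\Q$-linear subspace $X_0$ of $X$ of cardinality $\lambda$. We use a set of \emph{symbols}. Each symbol $\sigma$ has an arity $d\ge0$ and a bound $\beta(\sigma)\in\N$. There are $\lambda$ symbols of each arity and bound, and one distinguished symbol $u$ of arity and bound $1$.

For a set $I$, let $A(I)$ be the direct sum of $X_0$ and the free $\Q$-vector space on the expressions $\sigma(i_1,\dots,i_d)$, where $i_1,\dots,i_d$ are distinct elements of $I$. Each element of $A(I)$ lies in $A(F)$ for some finite $F\subset I$. An injection $g\colon F\to J$ induces a linear map $a\mapsto ga$ from $A(F)$ to $A(J)$, which fixes $X_0$ and substitutes $g(i)$ for $i$.

A \emph{realization} is a $\Q$-linear map $\varphi$ from $A(\N)$ into an ultrapower of $X$ such that:
\begin{itemize}
\item[--] $\varphi=D$ on $X_0$;
\item[--] $\|\varphi(\sigma(i_1,\dots,i_d))\|\le\beta(\sigma)$ for all expressions;
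\item[--] $(\varphi(u(i)))_{i\in\N}$ is isometrically equivalent to the basis of $\ell_1$.
\end{itemize}
Realizations exist, by the hypothesis on $X$.

An \emph{inequality} is a pair $(a,q)\in A(\N)\times\Q$. A realization $\varphi$ \emph{satisfies} it if $\|\varphi(ga)\|\le q$ for every injection $g\colon\N\to\N$. A set of inequalities is \emph{consistent} if some realization satisfies all of them. Taking ultraproducts shows that a set is consistent as soon as its finite subsets are.

\smallskip
2) \emph{A maximal system of inequalities.}
Enumerate in order type $\lambda$ all pairs $(\pi,\Sigma)$, where $\pi$ is a finite set of inequalities and $\Sigma$ is a finite set of symbols other than $u$. We build an increasing chain of consistent sets, starting from the empty set and taking unions at limits. At the stage devoted to $(\pi,\Sigma)$, fewer than $\lambda$ symbols have appeared. Replace the symbols of $\Sigma$ in $\pi$ by distinct new symbols, of the same arities and bounds, that occur neither in $\pi$ nor in the set built so far. Add the resulting inequalities if this preserves consistency.

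The union $\Gamma$ is consistent and has the following property.
\begin{itemize}
\item[$(*)$] Suppose that $\psi$ satisfies $\Gamma$, and that by changing $\psi$ only on the symbols of $\Sigma$ one obtains a realization satisfying $\pi$. Then $\Gamma$ contains a copy of $\pi$ in which only the symbols of $\Sigma$ have been renamed.
\end{itemize}
Indeed, give the new symbols the changed values and keep $\psi$ on all other symbols. This shows that the addition at the stage of $(\pi,\Sigma)$ was consistent.

Fix a realization $\varphi$ satisfying $\Gamma$.

\smallskip
3) \emph{Random averaging.}
A \emph{test} is a function of $l$ vectors in a Banach space $Z$ of the form
\[
\theta(z_1,\dots,z_l)=\inf_{\substack{w_1,\dots,w_e\in Z\\ \|w_j\|\le\beta}}\ \max_{k\le l}\Big(\Big\|z_k+\sum_{j\le e}c_{kj}w_j\Big\|-q_k\Big),
\]
with $e\ge0$, $\beta\in\N$ and rational $c_{kj},q_k$. The norm is a test. Tests are $1$-Lipschitz for the maximum norm and commute with ultraproducts. We shall find a realization $\psi$ that satisfies $\Gamma$ and is symmetric, in the sense that
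\begin{equation}\label{eq:sym}
\theta(\psi(ga_1),\dots,\psi(ga_l))=\theta(\psi(a_1),\dots,\psi(a_l))
\end{equation}
for all tests $\theta$, all $a_k\in A(\N)$ and all injections $g\colon\N\to\N$.

Fix $m$. Let $\zeta_{i,t}$, for $i\in\N$ and $1\le t\le m$, be independent and uniformly distributed in $\{1,\dots,m^3\}$. Define a random linear map $\psi_m$ on $A(\N)$ by $\psi_m=D$ on $X_0$ and
\[
\psi_m(\sigma(i_1,\dots,i_d))=\frac1{m^d}\sum_{t_1,\dots,t_d\le m}\varphi(\sigma(\zeta_{i_1,t_1},\dots,\zeta_{i_d,t_d})),
\]
where a summand with a repeated entry is read as $0$. Call a finite set $F\subset\N$ \emph{good} if the $\zeta_{i,t}$, for $i\in F$ and $t\le m$, are all distinct. This fails with probability at most $|F|^2/m$. If $F$ is good, then
\begin{equation}\label{eq:average}
\psi_m(a)=\frac1{m^{|F|}}\sum_{t\in\{1,\dots,m\}^F}\varphi(h_ta)\qquad(a\in A(F)),
\end{equation}
where $h_t$ is the injection $i\mapsto\zeta_{i,t(i)}$. In that case the vectors $\psi_m(u(i))$, $i\in F$, are averages of disjoint sets of vectors of an $\ell_1$ basis. So they form an isometric $\ell_1$ basis themselves.

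Changing one variable $\zeta_{i,t}$ moves $\psi_m(\sigma(i_1,\dots,i_d))$ by at most $2\beta(\sigma)/m$. For fixed $a_1,\dots,a_l\in A(F)$, the quantity $\theta(\psi_m(a_1),\dots,\psi_m(a_l))$ is therefore a function of $|F|m$ independent variables, each of which can change it by $O(1/m)$. By the bounded differences inequality its variance is $O(1/m)$. Its distribution does not change when each $a_k$ is replaced by $ga_k$. Hence, with $\psi_m$ in place of $\psi$, the difference between the two sides of (\ref{eq:sym}) tends to $0$ in probability.

Given $n$, a finite set $F$ and finitely many instances of (\ref{eq:sym}), we can thus choose $m\ge n$ and an outcome for which $F$ is good and those instances hold to within $1/n$. Let $\psi$ be the ultraproduct of the chosen maps, along an ultrafilter refining the order filter on these data. Then $\psi$ is a realization and satisfies (\ref{eq:sym}). It satisfies $\Gamma$ by (\ref{eq:average}) and the convexity of the norm.

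\smallskip
4) \emph{Averaging does not decrease norms.}
Let $a\in A(\N)$, and let $q>\|\psi(a)\|$ be rational. By (\ref{eq:sym}), $\psi$ satisfies $(a,q)$. By $(*)$ with $\Sigma=\emptyset$, this inequality belongs to $\Gamma$. Since $\varphi$ satisfies $\Gamma$, we get
\begin{equation}\label{eq:max}
\|\varphi(ha)\|\le\|\psi(a)\|\qquad\text{for every injection }h .
\end{equation}

Let $R\subset F$ be finite sets. Say that injections $g_j$ defined on $F$ form a \emph{$\Delta$-system with root $R$} if they agree on $R$ and the sets $g_j(F\setminus R)$ are pairwise disjoint. We claim that if $F\subset\N$, $a\in A(F)$, and $g_1,\dots,g_n\colon F\to\N$ form such a system, then
\begin{equation}\label{eq:flat}
\Big\|\psi\Big(\frac1n\sum_{j=1}^ng_ja\Big)\Big\|=\|\psi(a)\| .
\end{equation}
Write $\bar a=\frac1n\sum_jg_ja$. The inequality $\|\psi(\bar a)\|\le\|\psi(a)\|$ follows from (\ref{eq:sym}).

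For the converse, consider one of the chosen maps $\psi_m$ with $m\ge n$ and $F$ good. Make the following independent uniform choices. For $i\in R$ choose $t(i)\le m$. For $i\in F\setminus R$ choose an $n$-tuple of distinct numbers $t(i,1),\dots,t(i,n)\le m$. Define an injection $h$ on $\bigcup_jg_j(F)$ by
\[
h(g_j(i))=\zeta_{i,t(i)}\quad(i\in R),\qquad h(g_j(i))=\zeta_{i,t(i,j)}\quad(i\in F\setminus R).
\]
For each $j$, the map $hg_j$ is uniformly distributed among the maps $h_t$ of (\ref{eq:average}). So $\psi_m(a)$ is the mean of $\varphi(h\bar a)$ over these choices. By (\ref{eq:max}), $\|\psi_m(a)\|\le\|\psi(\bar a)\|$. Passing to the ultraproduct proves (\ref{eq:flat}).

\smallskip
5) \emph{The space $Y$.}
For each finite $s\subset\kappa$ choose an injection $f_s\colon s\to\N$. Take an ultrafilter $\U$ on the finite subsets of $\kappa$ as in the proof of Lemma \ref{lem:rich}, and put
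\[
\Psi(a)=[\psi(f_sa)]_\U\qquad(a\in A(\kappa)).
\]
This is a $\Q$-linear map into an ultrapower $W$ of $X$. By (\ref{eq:sym}), for every test $\theta$, all $a_k\in A(F)$ with $F\subset\N$ finite, and every injection $g\colon F\to\kappa$,
\begin{equation}\label{eq:transfer}
\theta(\Psi(ga_1),\dots,\Psi(ga_l))=\theta(\psi(a_1),\dots,\psi(a_l)).
\end{equation}
Let $Y_0=\Psi(A(\kappa))$ and let $Y$ be its closure. Then $Y$ contains $X$ and $\ell_1(\kappa)$, and has density $\kappa$.

\smallskip
6) \emph{Proof of (a).}
Let $y_1,\dots,y_l\in Y_0$ and $w_1,\dots,w_e\in W$, and let $c_{kj},q_k$ be rationals with
\[
\Big\|y_k+\sum_jc_{kj}w_j\Big\|<q_k\qquad(k\le l).
\]
We claim that there are $w_1',\dots,w_e'\in Y_0$ with $\|y_k+\sum_jc_{kj}w_j'\|\le q_k$ for all $k$.

Write $y_k=\Psi(ga_k)$, with $a_k\in A(\{1,\dots,d\})$ and $g$ an injection into $\kappa$. Let $\theta$ be the test given by the $c_{kj}$, the $q_k$, and an integer $\beta\ge\max_j\|w_j\|$. It is negative at $(y_1,\dots,y_l)$. By (\ref{eq:transfer}) and (\ref{eq:sym}) it is negative at $(\psi(ha_1),\dots,\psi(ha_l))$ for every injection $h\colon\{1,\dots,d\}\to\N$.

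Choose distinct symbols $\sigma_1,\dots,\sigma_e$, different from $u$, of arity $d$ and bound $\beta$, that do not occur in the $a_k$. For each $h$, redefine $\psi$ on the expressions $\sigma_j(h(1),\dots,h(d))$ to be vectors witnessing that the test is negative. The new realization satisfies the inequalities
\[
\Big(a_k+\sum_jc_{kj}\sigma_j(1,\dots,d),\ q_k\Big)\qquad(k\le l).
\]
By $(*)$ these inequalities belong to $\Gamma$ after the $\sigma_j$ are renamed as some $\sigma_j'$. The vectors $w_j'=\Psi(\sigma_j'(g(1),\dots,g(d)))$ prove the claim.

Now let $P\subset W$ be finite and $n\in\N$. The claim gives a map $r_{P,n}\colon P\to Y_0$ with three properties, each up to an error of $1/n$: it does not increase norms, it fixes $P\cap Y_0$, and it preserves each relation $w''=cw+c'w'$ among elements of $P$ whose coefficients are rationals of height at most $n$. Along an ultrafilter refining the order filter on the pairs $(P,n)$, the formula $rw=[r_{P,n}(w)]$ defines a $\Q$-linear contraction that equals $D$ on $Y_0$. By continuity it is linear and equals $D$ on $Y$.

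\smallskip
7) \emph{Proof of (b).}
By Riesz's lemma, a subspace of $Y$ of density greater than $\lambda$ contains unit vectors $y_\xi$, $\xi<\lambda^+$, at mutual distances at least $\frac12$. Choose $a_\xi\in A(\kappa)$ with $\|y_\xi-\Psi(a_\xi)\|\le\frac1{16}$. The set $A(\N)$ has cardinality $\lambda$. By the pigeonhole principle and the $\Delta$-system lemma, we may assume that $a_\xi=g_\xi a$ for a single $a\in A(F)$, where the injections $g_\xi\colon F\to\kappa$ form a $\Delta$-system with some root $R$.

Divide the indices into $\lambda^+$ disjoint pairs $\{\xi,\xi'\}$ and put $z_\xi=\Psi(a_\xi-a_{\xi'})$. Let $a'$ be a copy of $a$ in which $F\setminus R$ is replaced by a set disjoint from $F$. Both $a_\xi-a_{\xi'}$ and its negative are images of $a-a'$ under injections. For distinct pairs and any choice of signs, these injections form a $\Delta$-system with root $R$. By (\ref{eq:transfer}) and (\ref{eq:flat}), all the $z_\xi$ have the same norm $\gamma\ge\frac38$, and
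\[
\Big\|\sum_{j=1}^n\pm z_{\xi_j}\Big\|=n\gamma
\]
for distinct pairs and all signs. A functional norming such a sum takes the value $\gamma$ on each summand. It follows that $\|\sum_\xi c_\xi z_\xi\|=\gamma\sum_\xi|c_\xi|$ for all finitely supported real $(c_\xi)$. Since $\|(y_\xi-y_{\xi'})-z_\xi\|\le\frac18$, we obtain
\[
\tfrac14\sum_\xi|c_\xi|\le\Big\|\sum_\xi c_\xi(y_\xi-y_{\xi'})\Big\|\le2\sum_\xi|c_\xi| .
\]
This proves (b). The last assertion follows from (b) and Lemma \ref{lem:retraction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
It remains to treat $X$ of trivial type. Then $\ell_1$ is finitely representable in each space $M_\lambda$ of Lemma \ref{lem:rich}. For $\lambda<\kappa$ let $Y_\lambda$ be obtained from $M_\lambda$ by Theorem \ref{thm:l1}, and let $Y_\kappa=M_\kappa$. Each $Y_\lambda$ has density $\kappa$, and $Y_\lambda\aeq M_\lambda\aeq X$. Moreover $Y_\lambda$ contains $\ell_2(\lambda)$ but not $\ell_2(\lambda^+)$. So these spaces are pairwise non-isomorphic.
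\end{proof}

\section{Addendum: isometric elementary classes}\label{sec:isometric}

The classes in Theorem \ref{thm:main} are closed under renorming. One might instead fix the norm of $X$, and ask when the spaces of density $\kappa$ that are elementarily equivalent to $X$ are all isomorphic. We show that this condition does not force $X$ to be asymptotically hilbertian, and that it depends on $\kappa$.

\begin{theorem}\label{thm:counter}
Let $2<p<\infty$ and $\varepsilon>0$. There are spaces $X_1$ and $X_2$, both isomorphic to $L_p[0,1]$, with the following properties.
\begin{itemize}
\item[\it a)] Any two spaces of the same density that are elementarily equivalent to $X_1$ are $(1+\varepsilon)$-isomorphic.
\item[\it b)] The same holds for $X_2$ when the density is a limit cardinal. However, there are two non-isomorphic spaces of density $\aleph_1$ elementarily equivalent to $X_2$.
\end{itemize}
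\end{theorem}

We record extra structure in the extreme points of a norm, a device that goes back at least to Bellenot \cite{Be}. We use two standard consequences of Fact \ref{fact:KS} and the definability theory of \cite[Sections 9 and 10]{BBHU}. First, a uniformly continuous predicate on a structure is definable if, in every ultrapower, it is invariant under all automorphisms. Second, an element whose orbit is finite in every ultrapower is algebraic, so it lies in every elementary substructure of every ultrapower.

Let $L$ be an infinite dimensional uniformly convex space, and let $D_1,\dots,D_m$ be nonempty closed symmetric subsets of its unit sphere $S_L$. We regard $\mathbf L=(L,D_1,\dots,D_m)$ as a structure, using the distance functions to the $D_j$. Let $C_j$ be the closed convex hull of $D_j$, and fix $0<\delta<\frac12$. Let $X(\mathbf L)$ be $\R^m\oplus L$ with the norm
\[
\|(a,x)\|=\|a\|_1+\dist\Big(x,\ \delta\sum_j|a_j|C_j\Big).
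\]
This norm lies between $(1-\delta)\|a\|_1+\|x\|$ and $\|a\|_1+\|x\|$.

\begin{lemma}\label{lem:code}
Every space elementarily equivalent to $X(\mathbf L)$ is isometric to $X(\mathbf L')$, for some elementary substructure $\mathbf L'$ of an ultrapower of $\mathbf L$.
\end{lemma}

\begin{proof}
Since $L$ has nontrivial type, Maurey's lemma \cite{P4} shows that each point of $C_j$ is within $\eta$ of an average of $n(\eta)$ points of $D_j$. Hence $X(\mathbf L)_\U=X(\mathbf L_\U)$. The following description of the isometries of $X(\mathbf L)$ therefore applies to all its ultrapowers.

Let $e_j$ be the unit vectors of $\R^m$ and put $F_j=e_j+\delta C_j$. Every unit vector is a convex combination of points of $S_L$ and of the sets $\pm F_j$, so all extreme points of the unit ball lie in these $2m+1$ sets. The points of $S_L$ are extreme, by the lower estimate for the norm and strict convexity. The sets are at mutual distances at least $1$, each $F_j$ has diameter less than $1$, and $S_L$ is connected. Thus $S_L$ is the only connected component of diameter $2$ in the set of extreme points.

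It follows that every surjective linear isometry preserves $L$, and acts isometrically on the quotient $\ell_1^m$. It therefore permutes the faces $\pm F_j$, and their centers of symmetry $\pm e_j$. If it fixes each $e_j$, it preserves each $C_j$. It then preserves $D_j$, which equals $C_j\cap S_L$ by uniform convexity.

So the $e_j$ are algebraic, and over them the projection onto $L$ and the distances to the $D_j$ are definable. A space elementarily equivalent to $X(\mathbf L)$ is an elementary subspace of some $X(\mathbf L_\U)$. It contains the $e_j$ and is elementary for the definable structure as well. Hence it has the stated form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
1) \emph{The structures.}
For (a) let $\Lambda=L_p[0,1]$, and for (b) let $\Lambda=L_p(\{0,1\}^{\omega_1})$. Let $N$ be a maximal $\frac12$-separated subset of the sphere of $\Lambda$. Its cardinality is $\aleph_0$ in (a) and $\aleph_1$ in (b). Let $P=N$ in (a), and let $P$ be a countably infinite subset of $N$ in (b). Choose pairwise disjoint unit vectors $u(x)$, for $x\in P$.

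For each $x\in N$ choose independent symmetric signs $(\epsilon_{x'})_{x'\in N}$ for the probability measure with density $|x|^p$, and put $y(x,x')=\epsilon_{x'}x$. Then
\begin{equation}\label{eq:signs}
|y(x,x')|=|x|,\qquad\|y(x,x')-y(x,x'')\|=2^{1-1/p}>1.4\quad(x'\ne x'').
\end{equation}
In (b) choose also an ordering of $N$ of type $\omega_1$, and a map $G\colon N\times N\to P$ such that each $G(x,\cdot)$ is injective on the predecessors of $x$.

Repeating a coordinate where necessary, we regard the graphs of these maps and the ordering as ternary relations $R$ on the sphere of $\Lambda$. Fix a unit vector $v\in\Lambda$ and put $L=\ell_p^4(\Lambda)$. Let the $D_j$ be the spheres of the four coordinate subspaces, the sphere of the diagonal, and the sets $\pm4^{-1/p}(\{v\}\times R)$. From these one defines the coordinate projections, the identifications between the coordinates, the pair $\pm v$, and, over $v$, the relations $R$.

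\smallskip
2) \emph{The members of the class.}
Let $Y$ have density $\kappa$ and be elementarily equivalent to $X(\mathbf L)$. By Lemma \ref{lem:code}, $Y$ is $(1-\delta)^{-1}$-isomorphic to $\ell_1^m\oplus_1\ell_p^4(\Lambda')$, where $\Lambda'\subset\Lambda_\U$ is elementary for the norm and for the relations $R$. In particular $\Lambda'$ is an $L_p$-space \cite{He} of density $\kappa$. Write $N'$ and $P'$ for the sets corresponding to $N$ and $P$.

The set $N'$ is $\frac12$-separated, and every unit vector of $\Lambda'$ is within $0.6$ of it. By Riesz's lemma $|N'|=\kappa$. In (a) we have $P'=N'$. In (b) the set $P'$ is infinite, and each element of $N'$ has at most $|P'|$ predecessors, so $\kappa\le|P'|^+$. Thus $|P'|=\kappa$ in (a), and also in (b) when $\kappa$ is a limit cardinal. In these cases $\Lambda'$ contains $\kappa$ pairwise disjoint unit vectors.

Next let $B$ be a nonzero band of $\Lambda'$, with band projection $Q$. Choose $x\in N'$ within $0.6$ of a unit vector of $B$, so that $\|x-Qx\|\le0.6$. Since $p\ne2$, the isometric inclusion of $\Lambda'$ into $\Lambda_\U$ preserves disjointness. For $x'\in N'$, the vectors $y=y(x,x')$ and $x$ have the same modulus in $\Lambda_\U$, and hence $\|y-Qy\|=\|x-Qx\|$. By (\ref{eq:signs}), the $\kappa$ vectors $Qy(x,x')$ are $0.2$-separated. So every nonzero band of $\Lambda'$ is infinite dimensional and has density $\kappa$.

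By Maharam's theorem \cite{La}, when $|P'|=\kappa$ the space $\Lambda'$ is isometric to the $\ell_p$-sum of $\kappa$ copies of $L_p(\{0,1\}^\kappa)$. Choosing $\delta$ with $(1-\delta)^{-2}\le1+\varepsilon$ gives the positive assertions in (a) and (b). For $X_1$ and $X_2$ take separable members of the two classes. They are isomorphic to $L_p[0,1]$.

\smallskip
3) \emph{Failure in density $\aleph_1$.}
In (b), the space $X(\mathbf L)$ has density $\aleph_1$. It admits a bounded injection into a Hilbert space, because the measure is finite and $p>2$. Every operator from $\ell_p(\omega_1)$ to a Hilbert space is compact, by Pitt's theorem, and so is not injective. Thus $X(\mathbf L)$ does not contain $\ell_p(\omega_1)$. On the other hand, a suitable ultrapower of $X(\mathbf L)$ contains $\ell_p(\omega_1)$, and so does one of its elementary subspaces of density $\aleph_1$.
\end{proof}

\end{document}
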